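\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\bb}{\boldsymbol{\beta}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Optimal File Size and Field Size for Adaptive Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In adaptive private information retrieval (PIR), $N$ servers hold $M$ files in $X$-secure $K$-coded form. A user must download one file, hiding its index from any $T$ servers, without knowing how many servers will straggle. Let $\lambda=N-(K+X+T-1)\geq2$. Zhu and Tang attained the rate $1-\frac{K+X+T-1}{N-S}$ for every number $S<\lambda$ of stragglers at once, with files of $K\lambda\lcm(1,\ldots,\lambda)$ symbols over a field of size $q\geq N+\max\{K,\lambda\}$. They asked how far these two sizes can be reduced. We attain the same rates with files of $\Lambda=\lcm(K,1,\ldots,\lambda)$ symbols over any field of size $q\geq N-1$. We also prove a converse for all schemes, linear or not, that encode the files separately. If $K+X\geq2$ and $\max\{X,T\}\geq2$, these rates are attainable for all $M$ with files of $L$ symbols from $\F_q$ if and only if $q^{L/\Lambda}$ is an integer no smaller than $N-1$. For all parameters, such a scheme needs files of at least $\Lambda$ bits, which is exponential in $\lambda$. In contrast, $K+\lambda/\varepsilon$ symbols suffice for a $1-\varepsilon$ fraction of every rate.
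\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{chor} lets a user fetch one of $M$ files from $N$ servers while concealing which file is wanted. Its efficiency is usually measured by the retrieval rate, the file size divided by the download \cite{sunjafar}. Some servers, called \emph{stragglers}, may answer late or never. In an \emph{adaptive} scheme each server emits a stream of responses, and the user stops listening as soon as it can decode. The rate then depends on the actual number $S$ of stragglers, which need not be known beforehand.

Adaptive schemes were given by Tajeddine and El Rouayheb \cite{taj} for coded storage without collusion, and by Bitar and El Rouayheb \cite{stairpir} for replicated storage with collusion. For $X$-secure $K$-coded storage, $T$ colluding servers and known $S$, Jia and Jafar \cite{jj,fsl} used cross subspace alignment \cite{csa} to reach the rate
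\begin{equation}\label{eq:rate}
R_S^*=1-\frac{K+X+T-1}{N-S},\qquad 0\leq S<\lambda\triangleq N-(K+X+T-1).
\end{equation}
Zhu and Tang \cite[Theorem 2]{zt} obtained all these rates with a single adaptive scheme. They left open whether the field size can be brought close to $N$, and whether the file size can be made linear. Other recent work reduces the field size for $K=1$ without stragglers \cite{mkh,gao}, or studies rates for finitely many files with a prescribed number of unresponsive servers \cite{sunzhang}. We study the following question.

\noindent\textbf{\emph{For which field sizes $q$ and file sizes $L$ can one adaptive scheme attain all the rates in \eqref{eq:rate}?}}

Let $\lambda\geq2$, so that at least one straggler is tolerated, and put
\[
\Lambda\triangleq\lcm(K,1,2,\ldots,\lambda),\qquad \bar q\triangleq q^{L/\Lambda}.
\]
Our contributions are as follows.
\begin{enumerate}
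\item We construct a linear adaptive scheme with the rates \eqref{eq:rate} for $L=\Lambda$ and every $q\geq N-1$ (Theorem \ref{thm:scheme}). Its files have fewer symbols than those of \cite{zt} by the factor $\lambda\gcd(K,\lcm(1,\ldots,\lambda))$. The construction also works for short files, at the cost of rounding up the number of responses.
\item We prove that, for separately encoded files and large $M$, every scheme with these rates has an integer $\bar q$. If $K+X\geq2$ and $\max\{X,T\}\geq2$, it also has $\bar q\geq N-1$ (Theorem \ref{thm:converse}). In this range the question is therefore answered exactly (Theorem \ref{thm:exact}). The proof assumes neither linearity nor the MDS conjecture.
\end{enumerate}
Table \ref{tab} compares the schemes that allow general $K,X,T$.

\begin{table}[htbp]
\centering
\caption{Schemes with retrieval rate $R_S^*$}\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
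Scheme & $S$ unknown & Field size at least & File size\\\hline
Jia--Jafar \cite{jj} & no & $N+\lambda$ & $K(\lambda-S)$\\\hline
Jia--Jafar \cite{fsl} & no & $N+\max\{K,\lambda\}$ & $K\lcm(1,\ldots,\lambda)$\\\hline
Zhu--Tang \cite{zt} & yes & $N+\max\{K,\lambda\}$ & $K\lambda\lcm(1,\ldots,\lambda)$\\\hline
This paper & yes & $N-1$ & $\lcm(K,1,\ldots,\lambda)$\\\hline
\end{tabular}
\end{table}

The closest work is \cite{zt}, where a query array schedules many partial retrievals. We instead place the whole file at one point of an extension field, and each server streams traces of a single field element. Traces were used to repair Reed--Solomon codes by Guruswami and Wootters \cite{gw}. Evaluation points in extension fields were used for optimal repair by Tamo, Ye and Barg \cite{tyb}, and Fosli \emph{et al.} \cite{fikw} brought such repair methods to homomorphic secret sharing. The additional ingredient here is one sequence of traces whose prefixes are optimal for all $S$.

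On the converse side, Blackwell and Wootters \cite{bw} bounded the amortization of linear homomorphic secret sharing at one optimal rate. Their bound on the alphabet is within a factor of two of the Reed--Solomon value. Our exact bound is motivated by the theorem of Mirandola and Z\'emor \cite{mz} that, apart from degenerate cases, linear MDS codes whose product has minimum dimension are generalized Reed--Solomon codes. That theorem does not apply to the nonlinear and array codes allowed here, so we argue directly.

Section \ref{sec:model} states the problem. Section \ref{sec:basis} constructs the basis that defines the traces, and Section \ref{sec:scheme} builds the scheme. Section \ref{sec:converse} proves the converse, and Section \ref{sec:end} concludes.

\subsubsection*{Notation}
We write $[m:n)=\{m,\ldots,n-1\}$ and $[m:n]=\{m,\ldots,n\}$. A $k$-set is a set of $k$ servers, which we also call positions. The sets $\mc B+x$ and $\mc B-x$ are obtained from $\mc B$ by adding and removing $x$. Entropies are in base $q$, and $\Tr$ is the trace from $\F_{q^L}$ to $\F_q$. Throughout,
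\[
\kappa=K+X,\qquad E=\kappa+T-1,\qquad N=E+\lambda.
\]

\section{Problem Formulation}\label{sec:model}
We use the model of \cite{zt}, with $K,T\geq1$, $X\geq0$ and $\lambda\geq2$. The files $W^{(0)},\ldots,W^{(M-1)}$ are independent and uniform on $\F_q^L$. Server $n\in[0:N)$ stores $Y_n$, subject to three constraints.
\begin{itemize}
\item \textbf{Secrecy:} $Y_{\mc X}$ is independent of the files for every $X$-set $\mc X$.
\item \textbf{Reliability:} $Y_{\mc K}$ determines the files for every $\kappa$-set $\mc K$.
\item \textbf{Storage Overhead:} $H(Y_n)=ML/K$ for every $n$.
\end{itemize}
The files are \emph{separately encoded} if $Y_n=(Y_n^{(m)})_{m\in[0:M)}$ and the $M$ tuples $(W^{(m)},Y^{(m)}_{[0:N)})$ are independent. Different files may use different codes. All schemes in Table \ref{tab} encode the files separately.

\begin{Definition}[Adaptive PIR \cite{zt}]
An adaptive scheme retrieves $W^{(\theta)}$ in three phases.
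\begin{enumerate}
\item \emph{Query Phase:} The user draws queries $Q=(Q_n)_{n\in[0:N)}$, independently of the stored data, and sends $Q_n$ to server $n$.
\item \emph{Answer Phase:} Server $n$ sends responses $A_{n,0},A_{n,1},\ldots$ in order. Each is a function of $(Q_n,Y_n)$.
\item \emph{Decoding Phase:} For fixed numbers $F_0\leq\cdots\leq F_{\lambda-1}$, the user stops once, for some $S$, it has $F_S$ responses from each of $N-S$ servers.
\end{enumerate}
\end{Definition}
Two conditions are required.
\begin{itemize}
\item \textbf{Correctness:} For every $S\in[0:\lambda)$, the queries and the first $F_S$ responses of any $N-S$ servers determine $W^{(\theta)}$.
\item \textbf{Privacy:} The joint law of the queries, responses and stored data of any $T$ servers does not depend on $\theta$.
\end{itemize}
The retrieval rate is $R_S=L/D_S$, where
\[
D_S=\max_{|\mc R|=N-S}\ \sum_{n\in\mc R}\ \sum_{j\in[0:F_S)}H(A_{n,j}).
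\]
We call the scheme \emph{efficient} if $R_S\geq R_S^*$ for all $S\in[0:\lambda)$. It is convenient to put $r=\lambda-S\in[1:\lambda]$. Then $E+r$ servers respond, and efficiency means $D_S\leq(E+r)L/r$.

\section{Adaptive Basis and Its Construction}\label{sec:basis}
Let $\beta$ generate $\F_{q^L}$ over $\F_q$.

\begin{Definition}[Adaptive Basis]
A sequence $\gamma_0,\ldots,\gamma_{L-1}\in\F_{q^L}$ is an adaptive basis for $\beta$ if, for every $r\geq1$, the elements
\[
\beta^i\gamma_j,\qquad i\in[0:r),\quad j\in[0:\lceil L/r\rceil),
\]
span $\F_{q^L}$ over $\F_q$.
\end{Definition}
For a single $r$ dividing $L$, this asks for a splitting subspace in the sense of Niederreiter \cite{nied}. We need these subspaces to be nested.

\begin{Lemma}\label{lem:basis}
An adaptive basis exists for every $q$, $L$ and $\beta$.
\end{Lemma}
\begin{proof}
We choose the $\gamma_j$ in order so that the following holds for each $d\in[1:L]$. There are lengths $k_0,\ldots,k_{d-1}$, differing by at most one, such that the elements $\beta^i\gamma_j$ with $j<d$ and $i<k_j$ form a basis. This suffices, because for $d=\lceil L/r\rceil$ all lengths are at most $\lceil L/d\rceil\leq r$.

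For $d=1$ take $\gamma_0=1$ and $k_0=L$. To pass from $d$ to $d+1$, start with $\gamma_d=0$ and $k_d=0$. Repeat the following step as long as a largest length $k_j$ with $j<d$ satisfies $k_j\geq k_d+2$.

Let $z=\beta^{k_j-1}\gamma_j$, and let $V$ be the span of the other $L-1$ basis elements. Replace $\gamma_d$ by
\[
\gamma_d+\tau\beta^{k_j-1-k_d}\gamma_j,\qquad\tau\in\{0,1\}.
\]
For $i<k_d$, this changes $\beta^i\gamma_d$ by a multiple of some $\beta^{i'}\gamma_j$ with $i'\leq k_j-2$. Hence the $L-1$ elements still form a basis of $V$. The element $\beta^{k_d}\gamma_d$ changes by $\tau z$, so it lies outside $V$ for some $\tau$. Choose this $\tau$, decrease $k_j$ by one and increase $k_d$ by one. We again have a basis.

The lengths $k_0,\ldots,k_{d-1}$ stay within one of each other and are never below $k_d$. So all $d+1$ lengths differ by at most one when the process stops. The elements $\gamma_0,\ldots,\gamma_{d-1}$ have not been altered.
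\end{proof}

\section{Adaptive PIR Scheme}\label{sec:scheme}
Let $q\geq N-1$, and let $L\geq2$ be a multiple of $K$. We identify each file with an element of $\F_{q^L}$ and fix an adaptive basis for $\beta$. A \emph{form} is a homogeneous polynomial in two variables $x,y$.

Choose pairwise linearly independent points $\alpha_n=(a_n,b_n)\in\F_q^2$, $n\in[0:N)$, which is possible since $N\leq q+1$. Put $\bb=(\beta,1)$ and $u_n(x,y)=b_nx-a_ny$. As $\beta\notin\F_q$, we have $u_n(\bb)\neq0$. Thus a form of degree $d$ can be interpolated uniquely from arbitrary values at any $d+1$ of the points $\alpha_0,\ldots,\alpha_{N-1},\bb$.

\subsection{Secure Distributed Storage}
Let $\mathbb B$ be the $\F_q$-span of $1,\beta^K,\beta^{2K},\ldots,\beta^{L-K}$. Then
\begin{equation}\label{eq:B}
\F_{q^L}=\mathbb B\oplus\beta\mathbb B\oplus\cdots\oplus\beta^{K-1}\mathbb B.
\end{equation}
Independently for each $m$, choose a form $f^{(m)}$ of degree $\kappa-1$ with coefficients in $\mathbb B$, uniformly subject to $f^{(m)}(\bb)=W^{(m)}$. Such forms exist by \eqref{eq:B}. Server $n$ stores
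\[
Y_n=\big(f^{(m)}(\alpha_n)\big)_{m\in[0:M)}\in\mathbb B^M.
\]
This vector is uniform, so $H(Y_n)=ML/K$. Reliability follows by interpolation. Secrecy is proved in Section \ref{sec:privacy}.

\subsection{Illustrative Example}
Take $N=8$ and $K=X=T=2$, as in the example of \cite{zt}. Then $\lambda=3$ and $\Lambda=6$. Let $q=7$, $L=6$ and $\beta^6=3$. Each file is stored through a cubic form with coefficients in the span of $1,\beta^2,\beta^4$. An adaptive basis is
\[
(\gamma_0,\ldots,\gamma_5)=(1,\ \beta^3,\ \beta^2+\beta^4,\ \beta,\ \beta^2,\ \beta^5).
\]
As shown below, the $j$-th responses of any $5+r$ servers reveal $\Tr(\beta^i\gamma_jW')$ for all $i<r$, where $W'$ is a known nonzero multiple of the desired file.

With no straggler, two responses per server give the traces against $1,\beta,\ldots,\beta^5$. With one straggler, three responses give those against
\[
1,\quad\beta,\quad\beta^3,\quad\beta^4,\quad\beta^2+\beta^4,\quad\beta^3+\beta^5.
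\]
With two stragglers, six responses give those against $\gamma_0,\ldots,\gamma_5$. Each list is a basis, and the rates are $3/8$, $2/7$ and $1/6$. A file has $6$ symbols of $\F_7$, compared with $36$ symbols of $\F_{11}$ in \cite{zt}.

\subsection{General Construction}
\subsubsection*{Query Phase}
Independently for each $m$, the user chooses a form $g^{(m)}$ of degree $T$ over $\F_{q^L}$. It is uniform subject to $g^{(m)}(\bb)=1$ if $m=\theta$, and to $g^{(m)}(\bb)=0$ otherwise. The query is
\[
Q_n=\big(g^{(m)}(\alpha_n)\big)_{m\in[0:M)},
\]
which consists of $ML$ symbols of $\F_q$.

\subsubsection*{Answer Phase}
The form $G=\sum_mg^{(m)}f^{(m)}$ has degree $E$, and $G(\bb)=W^{(\theta)}$. Server $n$ computes $z_n=G(\alpha_n)/u_n(\bb)$ and sends
\[
A_{n,j}=\Tr(\gamma_jz_n),\qquad j=0,1,\ldots,L-1.
\]
Each response is one $\F_q$-linear combination of the stored symbols.

\subsubsection*{Decoding Phase}
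Let $r=\lambda-S$ and $F_S=\lceil L/r\rceil$. Let $\mc R$ be a set of $E+r$ servers, and put $\Pi=\prod_{n\in\mc R}u_n(\bb)$. For $i\in[0:r)$, the form $x^iy^{r-1-i}G$ has degree $|\mc R|-1$. Lagrange interpolation at $\bb$ gives
\[
\frac{\beta^iW^{(\theta)}}{\Pi}=\sum_{n\in\mc R}\mu_{n,i}z_n,\qquad
\mu_{n,i}=\frac{a_n^ib_n^{r-1-i}}{\prod_{n'\in\mc R-n}u_{n'}(\alpha_n)}\in\F_q.
\]
Multiplying by $\gamma_j$ and taking traces, we get
\[
\Tr\big(\beta^i\gamma_jW^{(\theta)}/\Pi\big)=\sum_{n\in\mc R}\mu_{n,i}A_{n,j},\qquad i\in[0:r),\ j\in[0:F_S).
\]
These elements $\beta^i\gamma_j$ span $\F_{q^L}$, and the trace form is nondegenerate. Hence the user recovers $W^{(\theta)}$. Together with Section \ref{sec:privacy}, this proves the following theorem.

\begin{Theorem}\label{thm:scheme}
Let $q\geq N-1$ be a prime power and let $L\geq2$ be a multiple of $K$. For every $M$, there is an $\F_q$-linear adaptive PIR scheme with separately encoded files and
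\[
R_S\geq\frac{L}{(N-S)\lceil L/(\lambda-S)\rceil}\qquad\text{for all }S\in[0:\lambda).
\]
In particular, the scheme is efficient for $L=\lcm(K,1,\ldots,\lambda)$.
\end{Theorem}

\begin{Remark}\label{rem:short}
Since $r\lceil L/r\rceil<L+\lambda$, the theorem gives $R_S\geq\frac{L}{L+\lambda}R_S^*$. For $0<\varepsilon<1$, files of $K\lceil\lambda/(K\varepsilon)\rceil<K+\lambda/\varepsilon$ symbols therefore give $R_S\geq(1-\varepsilon)R_S^*$ for all $S$.
\end{Remark}

\subsection{Secrecy and Privacy}\label{sec:privacy}
\subsubsection*{Secrecy}
Fix an $X$-set $\mc X$. Consider the linear map $f\mapsto(f(\bb),(f(\alpha_n))_{n\in\mc X})$, from forms of degree $\kappa-1$ with coefficients in $\mathbb B$ to $\F_{q^L}\times\mathbb B^X$. A form in its kernel equals $\tilde f\prod_{n\in\mc X}u_n$, where $\tilde f$ has degree $K-1$, has coefficients in $\mathbb B$, and vanishes at $\bb$. By \eqref{eq:B}, $\tilde f=0$. Both spaces have dimension $\kappa L/K$, so the map is bijective. Thus $Y_{\mc X}$ is uniform for every value of the files.

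\subsubsection*{Privacy}
A form of degree $T$ corresponds bijectively to its values at $\bb$ and at any $T$ of the $\alpha_n$. So any $T$ queries are jointly uniform, whatever $\theta$ is. They are independent of the stored data, and the responses are functions of the queries and the stored data.

\section{Optimality of the File Size and Field Size}\label{sec:converse}
Fix $N,K,X,T,q,L$. In the lemmas of this section we assume that efficient schemes with separately encoded files exist for arbitrarily large $M$. We first extract a finite structure from these schemes and show that its alphabets are abelian groups. We then construct operators on these groups. Adaptivity bounds the size of their simple modules from above by $\bar q$, while the $N$ servers force a simple module with at least $N-1$ elements.

\subsection{Structure of Efficient Schemes}
An \emph{MDS code of dimension $k$} is a subset of a product of equally large finite alphabets that projects bijectively onto any $k$ positions. It is \emph{pointed} if each alphabet has a symbol $0$ and the all-zero word is a codeword. It is \emph{additive} if the alphabets are abelian groups and the code is a subgroup. The power $C^j$ of an MDS code is an MDS code of the same dimension over the $j$-th powers of the alphabets.

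A \emph{local map} $f=(f_n)$ between pointed codes applies a function $f_n$ with $f_n(0)=0$ at each position $n$, and takes codewords to codewords. It \emph{vanishes} at $n$ if $f_n$ is identically zero.

In the next lemma, $C$ describes the shares of one file and $J$ the complete answers. The maps $w$ and $\omega$ decode them, and $\pi_r$ keeps the first $F_{\lambda-r}$ responses of a server.

\begin{Lemma}\label{lem:limit}
The number $\bar q$ is an integer. Moreover, there exist
\begin{itemize}
\item pointed MDS codes $C\subseteq\prod_n\sY_n$ and $J\subseteq\prod_n\sA_n$ of length $N$ and dimensions $\kappa$ and $E+1$, with $|\sY_n|=q^{L/K}$ and $|\sA_n|=q^L$;
\item maps $w:C\to\F_q^L$ and $\omega:J\to\F_q^L$ with $w(0)=\omega(0)=0$, and maps $\pi_1,\ldots,\pi_\lambda$ defined on each $\sA_n$;
\item families $\mc F^0,\ldots,\mc F^{2K}$ of local maps $C^{2K}\to J$,
\end{itemize}
with the following properties.
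\begin{enumerate}
\item[L0.] For every $X$-set $\mc X$, the map $c\mapsto(w(c),c_{\mc X})$ is a bijection from $C$ to $\F_q^L\times\prod_{n\in\mc X}\sY_n$. For every $E$-set $\mc E$, the map $v\mapsto(\omega(v),v_{\mc E})$ is a bijection from $J$ to $\F_q^L\times\prod_{n\in\mc E}\sA_n$.
\item[L1.] On each $\sA_n$, the map $\pi_r$ has $q^{L/r}$ fibers of equal size. Let $v,v'\in J$. If $\pi_rv$ and $\pi_rv'$ agree in $E+r$ positions, then $\omega(v)=\omega(v')$. If they agree in $E$ positions and $\omega(v)=\omega(v')$, then they agree everywhere.
\item[L2.] If $f\in\mc F^s$, then $\omega(f(c^1,\ldots,c^{2K}))=w(c^s)$, where $c^0=0$. The zero map belongs to $\mc F^0$.
\item[L3.] For every $f\in\mc F^s$, every $s'\in[0:2K]$ and every $T$-set $\mc T$, there is $f'\in\mc F^{s'}$ such that $f'_n(y^1,\ldots,y^{2K})=f_n(y^1,\ldots,y^{2K})$ whenever $n\in\mc T$ or $y^s=y^{s'}$. Here $y^0=0$.
\end{enumerate}
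\end{Lemma}
\begin{proof}
See Appendix \ref{app:limit}.
\end{proof}

Assume $\kappa\geq2$ in the remaining lemmas of this section. By L0, $C_0=w^{-1}(0)$ and $I=\omega^{-1}(0)$ are pointed MDS codes of dimensions $X$ and $E$. For a $(T-1)$-set $\mc U$, let $I_{\mc U}$ and $J_{\mc U}$ consist of the words of $I$ and $J$ that vanish on $\mc U$. On the other $\kappa+\lambda$ positions, these are MDS codes of dimensions $\kappa$ and $\kappa+1$.

\begin{Lemma}\label{lem:additive}
The alphabets $\sY_n$ and $\sA_n$ carry abelian group structures, with identity $0$, such that the following hold.
\begin{enumerate}
\item[(a)] The codes $C$, $C_0$ and all $I_{\mc U}$, $J_{\mc U}$ are additive. The fibers of $\omega$ on $J_{\mc U}$ are the cosets of $I_{\mc U}$.
\item[(b)] For every $T$-set $\mc T$, there is an additive local map $h^{\mc T}:C\to J$ that vanishes on $\mc T$ and satisfies $\omega\circ h^{\mc T}=w$.
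\item[(c)] If a $(T-1)$-set $\mc U$, a $K$-set $\mc K'$ and $\{a\}$ are pairwise disjoint, then the maps $h_a^{\mc U+x}$, $x\in\mc K'$, are injective and
$\sA_a=\bigoplus_{x\in\mc K'}h_a^{\mc U+x}(\sY_a)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
See Appendix \ref{app:additive}.
\end{proof}

\subsection{Cross Ratios}
Fix a position $a$. In a pointed MDS code of dimension $k$, let $\mc Z$ be a $(k-1)$-set that avoids $a$ and $b$. The codewords $c$ vanishing on $\mc Z$ define a bijection $[\mc Z]_b:c_a\mapsto c_b$. For distinct $a,b,i,j$ and a $(k-2)$-set $\mc B$ avoiding them, define the \emph{cross ratio with base $\mc B$} by
\[
\xi_{\mc B}(b;i,j)=[\mc B+j]_b^{-1}\,[\mc B+i]_b.
\]
It is a permutation of the alphabet at $a$. For a Reed--Solomon code, it is multiplication by a cross ratio of four evaluation points. Cancelling adjacent factors gives
\begin{align}
\xi_{\mc B}(b;j,l)\,\xi_{\mc B}(b;i,j)&=\xi_{\mc B}(b;i,l),\label{eq:left}\\
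\xi_{\mc D+l}(b;i,j)\,\xi_{\mc D+i}(b;j,l)&=\xi_{\mc D+j}(b;i,l),\label{eq:right}
\end{align}
whenever the terms are defined. In an additive code, cross ratios are group automorphisms and
\begin{equation}\label{eq:perm}
\xi_{\mc B}(b;j,i)=\xi_{\mc B}(b;i,j)^{-1},\qquad
\xi_{\mc B}(j;i,b)=1-\xi_{\mc B}(b;i,j).
\end{equation}
For the second identity, let $c$ vanish on $\mc B+i$ and $c'$ on $\mc B+j$, with $c_b=c'_b$. Then $c-c'$ vanishes on $\mc B+b$ and agrees with $c$ at $j$, as required. In particular, $1-\xi_{\mc B}(b;i,j)$ is invertible. Also, the subgroups invariant under $\xi_{\mc B}(b;i,j)$ do not depend on the order of $b,i,j$.

From now on, $\xi$ denotes cross ratios of $C$ and $\eta$ those of $I$. Every base for $I$ contains a $(T-1)$-set $\mc U$. So each $\eta$ is a cross ratio of an additive code $I_{\mc U}$, and \eqref{eq:perm} applies to it.

A local map $d$ between MDS codes of equal dimension satisfies $d_b[\mc Z]_b=[\mc Z]_bd_a$. Hence $d_a$ intertwines their cross ratios, and $d$ is an isomorphism if one of its components is bijective. Apply the first fact to $d=h^{\mc U+x}-h^{\mc U+a}$, which maps $C$ into $I_{\mc U}$. We obtain
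\begin{equation}\label{eq:inter}
h_a^{\mc U+x}\,\xi_{\mc B}(b;i,j)=\eta_{\mc B\cup\mc U}(b;i,j)\,h_a^{\mc U+x}
\end{equation}
whenever $\mc U$ avoids $\mc B,a,b,i,j$. Here $x$ is any position outside $\mc U+a$.

\subsection{Counting Composition Factors}
The proof of the next lemma adapts the shrunk subspace argument from the theory of noncommutative rank \cite{fr}.

\begin{Lemma}\label{lem:module}
Let a group $\Gamma$ act by automorphisms on finite abelian groups $A$ and $B$. Suppose that a bijection $\Psi:A\to B$ has the form $\sum_ig_i\phi_i$, with $g_i\in\Gamma$ and $\Gamma$-equivariant homomorphisms $\phi_i:A\to B$. Then the $\Gamma$-modules $A$ and $B$ have the same composition factors, with the same multiplicities.
\end{Lemma}
\begin{proof}
For a subgroup $U\subseteq A$, put $U^+=\sum_i\phi_i(U)$ and $\rho(U)=|U|/|U^+|$. We have $(U+V)^+=U^++V^+$ and $(U\cap V)^+\subseteq U^+\cap V^+$, so
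\[
\rho(U+V)\,\rho(U\cap V)\geq\rho(U)\,\rho(V).
\]
Thus the maximizers of $\rho$ are closed under sums, and there is a largest one, $U_*$. Since $\rho(gU)=\rho(U)$, both $U_*$ and $U_*^+$ are $\Gamma$-invariant. Therefore $\Psi(U_*)\subseteq U_*^+$, and so $\rho\leq1$ everywhere.

Let $\mathfrak R$ be the finite ring generated by $\Gamma$ in $\operatorname{End}(A\oplus B)$. For an idempotent $e\in\mathfrak R$, we get $|eA|\leq|(eA)^+|\leq|eB|$. The same holds for $1-e$, and $|A|=|B|$. Hence $|eA|=|eB|$.

Let $\mathsf S$ be a simple $\mathfrak R$-module. By the Chinese remainder theorem, some element of $\mathfrak R$ acts as $1$ on $\mathsf S$ and as $0$ on all simple modules not isomorphic to $\mathsf S$. Some power $e$ of this element is idempotent. The multiplicities of $\mathsf S$ in $A$ and $B$ are then $\log_{|\mathsf S|}|eA|$ and $\log_{|\mathsf S|}|eB|$.
\end{proof}

For a $(T-1)$-set $\mc U$ avoiding $a$, let $\Gamma_{\mc U}$ be the group generated by the pairs $(\xi_{\mc B}(b;i,j),\eta_{\mc B\cup\mc U}(b;i,j))$ in \eqref{eq:inter}. It acts on $\sY_a$ and on $\sA_a$.

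\begin{Lemma}\label{lem:count}
Every composition factor of the $\Gamma_{\mc U}$-module $\sY_a$ has at most $\bar q$ elements.
\end{Lemma}
\begin{proof}
Write $h^x=h^{\mc U+x}$. All maps $h_a^x$ are equivariant by \eqref{eq:inter}, so $\sA_a\cong\sY_a^K$ by Lemma \ref{lem:additive}(c). Thus each multiplicity in $\sA_a$ is divisible by $K$. We show that it is also divisible by each $r\in[1:\lambda]$. Then every composition factor $\mathsf S$ satisfies $|\mathsf S|^\Lambda\leq|\sA_a|=\bar q^{\,\Lambda}$.

Let $\sZ_n\subseteq\sA_n$ be the fiber of $\pi_r$ containing $0$. By L1, a word of $I$ with $E$ symbols in the sets $\sZ_n$ has all its symbols in them. So each bijection $[\mc Z]_b$ of $I$ maps $\sZ_a$ onto $\sZ_b$, and $\Gamma_{\mc U}$ preserves $\sZ_a$. Given $z,z'\in\sZ_a$, take words of $I_{\mc U}$ with these symbols at $a$ that vanish on $\mc B+i$ and $\mc B+j$, respectively. Their sum has its symbols in the sets $\sZ_n$ on the $E$-set $(\mc U\cup\mc B)+i+j$. Hence $z+z'\in\sZ_a$. So $\sZ_a$ is a submodule, and its index is $q^{L/r}$.

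Choose a $\kappa$-set $\mc K$ outside $\mc U+a$, an element $x_0\in\mc K$, and an $r$-set $\mc N\ni a$ outside $\mc E=\mc U\cup\mc K$. For $z\in\sA_a$, let $v(z)\in J_{\mc U}$ be the word that vanishes on $\mc E$ and has symbol $z$ at $a$. Using the bijections of $I$, define additive maps
\[
\psi_n(z)=[\mc E-x_0]_n^{-1}\,v(z)_n\in\sA_a,\qquad n\in\mc N,
\]
where $[\,\cdot\,]_a$ is the identity. Together they induce $\Psi:\sA_a\to(\sA_a/\sZ_a)^r$. If $\Psi(z)=0$, then $\omega(v(z))=0$ by L1, and so $z=0$ by L0. The two groups have equal size, so $\Psi$ is bijective.

Let $x\in\mc K$, and let $c\in C$ vanish on $\mc K-x$. Then $v(h_a^xc_a)=h^x(c)$. The word $(h^x-h^n)(c)$ lies in $I$, vanishes on $\mc E-x$, and agrees with $h^x(c)$ at $n$. Therefore
\[
\psi_n\,h_a^x=[\mc E-x_0]_n^{-1}[\mc E-x]_n\,(h_a^x-h_a^n).
\]
The product of the two bracketed maps is the identity or the action of a generator of $\Gamma_{\mc U}$. By Lemma \ref{lem:additive}(c), applied to a $K$-subset of $\mc K$, the map $\Psi$ has the form required in Lemma \ref{lem:module}. So $\sA_a$ has the composition factors of $(\sA_a/\sZ_a)^r$, and all multiplicities are divisible by $r$.
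\end{proof}

\subsection{The Lower Bound}
The last ingredient says that the cross ratios of the storage code behave like those of a Reed--Solomon code.

\begin{Lemma}\label{lem:commute}
Suppose that $\kappa+\lambda\geq5$ and $\max\{X,T\}\geq2$. Then $\xi(b;i,j)=\xi_{\mc B}(b;i,j)$ does not depend on $\mc B$. For distinct $a,b,i,j,l$,
\begin{equation}\label{eq:commute}
\xi(b;j,l)\,\xi(b;i,j)=\xi(b;i,l)=\xi(b;i,j)\,\xi(b;j,l).
\end{equation}
\end{Lemma}
\begin{proof}
See Appendix \ref{app:commute}.
\end{proof}

\begin{Theorem}\label{thm:converse}
Fix $N,K,X,T,q,L$ with $\lambda\geq2$. Suppose that efficient adaptive PIR schemes with separately encoded files, linear or not, exist for arbitrarily large $M$. Then:
\begin{enumerate}
\item $\bar q=q^{L/\Lambda}$ is an integer, and hence each file has at least $\Lambda$ bits;
\item if $K+X\geq2$, then $\bar q\geq\max\{K+X,\lambda\}+1$;
\item if $K+X\geq2$ and $\max\{X,T\}\geq2$, then $\bar q\geq N-1$.
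\end{enumerate}
\end{Theorem}
\begin{proof}
Part 1 is contained in Lemma \ref{lem:limit}.

For part 2, fix $\mc U$ and $b\notin\mc U+a$. The remaining $\kappa+\lambda-2$ positions contain a family of $\max\{\kappa,\lambda\}$ sets $\mc Z$ of size $\kappa-1$, any two of which share $\kappa-2$ elements. Indeed, take either all such subsets of a $\kappa$-set or all such supersets of a $(\kappa-2)$-set. Fix a member $\mc Z_0$. By \eqref{eq:perm}, the operators $[\mc Z_0]_b^{-1}[\mc Z]_b$ on $\sY_a$, together with $0$, have pairwise invertible differences. So they send a nonzero element of a composition factor to distinct elements. Now apply Lemma \ref{lem:count}.

For part 3, first let $\kappa=\lambda=2$, so that $\Lambda=2$. By L0 and L1, $\pi_2(I)$ has $\bar q^{\,N-2}$ words and minimum distance $3$ over alphabets of size $\bar q$. The sphere packing bound gives $1+N(\bar q-1)\leq\bar q^{\,2}$, that is, $\bar q\geq N-1$.

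Now let $\kappa+\lambda\geq5$. Fix $b,j$, and put $t_b=0$, $t_j=1$ and $t_i=\xi(b;i,j)$ for $i\notin\{a,b,j\}$. By \eqref{eq:commute},
\[
t_l^{-1}t_i=\xi(b;i,l)=t_it_l^{-1}
\]
for distinct $i,l\notin\{a,b\}$. So these $N-1$ operators commute, and their differences are invertible by \eqref{eq:perm}. Take a simple submodule of $\sY_a$ over the commutative ring that they generate. It is isomorphic to a residue field $\mathbb K$ of that ring, in which the $t_i$ have distinct images $\bar t_i$.

We claim that some two images $\bar t_i,\bar t_l$ generate a subfield $\mathbb K'$ with at least $N-1$ elements. Choose $\bar t_i$ generating a subfield of the largest size, say $s$. If this subfield contains all the images, we are done. Otherwise, adjoining an image outside it gives at least $s^2$ elements. All the images lie in subfields of size at most $s$, whose sizes are distinct powers of one prime. Hence $N-1<2s\leq s^2$, which proves the claim.

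Thus $\sY_a$ contains a copy of $\mathbb K'$, which is a simple module over the ring generated by $t_i$ and $t_l$. Since $N-5\geq T-1$, we can choose $\mc U$ avoiding $a,b,i,j,l$. By Lemma \ref{lem:commute}, we may compute $t_i$ and $t_l$ with bases outside $\mc U$. So they lie in the ring generated by $\Gamma_{\mc U}$ on $\sY_a$. By the Jordan--H\"older theorem, $\mathbb K'$ is a subquotient of a composition factor of the $\Gamma_{\mc U}$-module $\sY_a$. Lemma \ref{lem:count} now gives $\bar q\geq|\mathbb K'|\geq N-1$.
\end{proof}

\begin{Theorem}\label{thm:exact}
Let $\lambda\geq2$ and $K+X\geq2$. Suppose that $\max\{X,T\}\geq2$ or $\min\{K+X,\lambda\}=2$. Then efficient adaptive PIR schemes with separately encoded files in $\F_q^L$ exist for all $M$ if and only if
\[
q^{L/\lcm(K,1,\ldots,\lambda)}\ \text{ is an integer no smaller than }N-1.
\]
In particular, the minimum file size is $\Lambda\log_2q_0$ bits, where $q_0$ is the least prime power with $q_0\geq N-1$. Over a prime field $\F_q$, the minimum is $L=\Lambda\lceil\log_q(N-1)\rceil$.
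\end{Theorem}
\begin{proof}
If $\bar q$ is an integer, it is a prime power. Identify $\F_q^L$ with $\F_{\bar q}^{\Lambda}$ and apply Theorem \ref{thm:scheme} over $\F_{\bar q}$. Necessity follows from Theorem \ref{thm:converse}, since $\max\{\kappa,\lambda\}+1=N-1$ when $T=1$ and $\min\{\kappa,\lambda\}=2$.
\end{proof}

The next two remarks show that neither separate encoding nor $K+X\geq2$ can be dropped from Theorem \ref{thm:exact}.

\begin{Remark}[Joint encoding]\label{rem:joint}
Joint encoding is known to improve rates for finitely many files \cite{suntian}. Here it removes $K$ from the file size. Let $K\geq2$ divide $M$, and let $L=\lcm(1,\ldots,\lambda)$ and $q\geq N-1$. There are at least $(q^L-q^{L-1})/L\geq q-1\geq K$ monic irreducible polynomials of degree $L$. Choose roots $\beta_0,\ldots,\beta_{K-1}$ of $K$ different ones.

Encode each group of $K$ files by forms $f_0,\ldots,f_{L-1}$ of degree $\kappa-1$ over $\F_q$. They are uniform subject to $\sum_i\beta_k^{iK}f_i(\beta_k,1)$ being the $k$-th file for every $k$. Server $n$ stores their values at $\alpha_n$. The secrecy proof applies, and also shows that such forms exist, because a polynomial over $\F_q$ of degree less than $KL$ that vanishes at all $\beta_k$ is zero.

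To retrieve the $k$-th file of a group, put $\beta=\beta_k$. For each stored form $f_i$, choose an independent uniform form $g$ of degree $T$, with $g(\bb)=\beta^{iK}$ in the desired group and $g(\bb)=0$ elsewhere. Send the coefficients $\Tr(\gamma_jg(\alpha_n)/u_n(\bb))$, $j\in[0:L)$, to server $n$. Any $T$ servers see uniform coefficients. The corresponding combinations of the stored symbols are decoded as in Section \ref{sec:scheme}, so the scheme is efficient.
\end{Remark}

\begin{Remark}[Replicated storage]\label{rem:rep}
For $K=1$ and $X=0$, the layered secret sharing of \cite{huang,stair} can use a different field in each layer. Let $q=2$, $L=\Lambda$, $d_\lambda=L/\lambda$ and $d_r=L/(r(r+1))$ for $r<\lambda$. Assume that $2^{d_r}>N$ for all $r$. Layer $r$ is a polynomial of degree less than $T+r$ over $\F_{2^{d_r}}$, evaluated at $N$ distinct nonzero points. Its lowest $T$ coefficients are random. The others hold the secret if $r=\lambda$, and otherwise the $L/(r+1)$ bits of the coefficients of $x^{T+r}$ in layers $r+1,\ldots,\lambda$.

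Any $T+r$ shares determine layers $r,r+1,\ldots,\lambda$ in turn, using $L/r$ bits of each share. The sharing is $\F_2$-linear. So, as in \cite{stairpir}, sharing the columns of the matrix that selects $W^{(\theta)}$ gives an efficient scheme. For $\lambda=7$ and $N\leq1023$, this scheme has $L=420$ and $\bar q=2$.
\end{Remark}

\section{Concluding Remarks}\label{sec:end}
The rates of \cite{zt} can be attained with $\lcm(K,1,\ldots,\lambda)$ symbols per file over any field of size at least $N-1$. Under the hypotheses of Theorem \ref{thm:exact}, no scheme for arbitrarily many files uses fewer bits. For separately encoded files, exact efficiency requires a number of bits exponential in $\lambda$, whereas any fixed fraction of the rates needs only linearly many symbols (Remark \ref{rem:short}).

Three cases are not settled exactly. If $T=1$, $X\leq1$ and $K+X,\lambda\geq3$, our bounds place the least $\bar q$ between $N/2+1$ and $q_0$. For replicated storage, we prove only that $\bar q$ is an integer, which is tight for the parameters of Remark \ref{rem:rep}. For jointly encoded files, we have the construction of Remark \ref{rem:joint} but no converse. Finally, our converse uses compactness, and it would be useful to know how large $M$ must be for it to apply.

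\appendices
\section{Proof of Lemma \ref{lem:limit}}\label{app:limit}
We use the equality case of the standard bound for ramp secret sharing.

\begin{Lemma}\label{lem:ramp}
Let $W$ be uniform on $\F_q^L$, and let $V_0,\ldots,V_{N-1}$ be discrete with finite entropy. Let $e\geq0$, $1\leq r<N$ and $e+r\leq N$. Suppose that $W$ is independent of any $e$ of the $V_n$ and is a function of any $e+r$ of them. Then $\sum_nH(V_n)\geq NL/r$. If equality holds, each $V_n$ is uniform on $q^{L/r}$ values, any $e+r$ of them are independent, and $W$ with any $e$ of them determines the rest.
\end{Lemma}
\begin{proof}
For disjoint sets $\mc E,\mc N$ of sizes $e,r$,
\[
L=I(W;V_{\mc N}\mid V_{\mc E})\leq H(V_{\mc N}\mid V_{\mc E})\leq\sum_{n\in\mc N}H(V_n).
\]
Averaging gives the bound. If it is tight, both inequalities are equalities for all $\mc E,\mc N$. This gives the last two assertions, and $H(V_n)=L/r$ because $r<N$. Given $V_{\mc E}$, the tuple $V_{\mc N}$ is in bijection with $W$. It is therefore uniform on its support, and so are its independent components.
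\end{proof}

\subsubsection*{Step 1: One storage code}
Apply Lemma \ref{lem:ramp} to the shares of each file, with $(e,r)=(X,K)$. The storage overhead forces equality for every file. So the shares of a file form a uniform word $c$ of an MDS code $C$ of dimension $\kappa$ over alphabets of size $q^{L/K}$. The file is $w(c)$ for a map $w$ satisfying L0.

Up to renaming symbols, there are finitely many pairs $(C,w)$. Hence one pair is used by arbitrarily many files of a single scheme. Keep only these files, and append the codewords of all other files to every query. This preserves correctness and privacy, and it does not increase entropies conditioned on the queries. We obtain schemes with $M\to\infty$ in which all files use $(C,w)$. Averaging the download bound over the responding sets gives
\begin{equation}\label{eq:budget}
\sum_{r=1}^{\lambda}\sum_nH(A_{n,[0:F_{\lambda-r})}\mid Q)\leq H_0\triangleq\sum_{r=1}^{\lambda}\frac{NL}{r}.
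\end{equation}
Given $Q_n$, label the values of $A_{n,[0:F_{\lambda-r})}$ by $1,2,\ldots$ in order of decreasing probability. This defines functions $a_n^r:\sY_n^M\to\mathbb N$ that depend only on $Q_n$. Put $a_n=(a_n^1,\ldots,a_n^\lambda)$.

\subsubsection*{Step 2: Random substitution}
Fix an integer $k$, to be specified in Step 5, and let $\Sigma=[1:k]\sqcup C$. For $\mathbf c=(c^1,\ldots,c^k)\in C^k$ and $\mathbf y\in\sY_n^k$, extend the superscripts to $s\in C$ by $c^s=s$ and $y^s=s_n$.

Let $\epsilon=M^{-2/3}$, and draw $\sigma\in\Sigma^M$ with independent entries. Each $s\in[1:k]$ has probability $p_s=\epsilon$, and each $s\in C$ has probability $p_s=(1-k\epsilon)/|C|$. For large $M$, all $p_s\geq\epsilon$. For fixed queries, define random functions
\[
f_n(\mathbf y)=a_n(y^{\sigma_0},\ldots,y^{\sigma_{M-1}}).
\]

Fix a $T$-set $\mc T$ and distinct $s,s'\in\Sigma$. Obtain $\bar\sigma$ from $\sigma$ by replacing both $s$ and $s'$ with $*$. For a possible value $\phi$ of $f_{\mc T}$ and an index $m$ with $\bar\sigma_m=*$, put
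\[
\Delta_{m,\phi}=\Pr(f_{\mc T}=\phi\mid\bar\sigma,\sigma_m=s)-\Pr(f_{\mc T}=\phi\mid\bar\sigma,\sigma_m=s').
\]
Let $\delta_m=\mathbb E[\sum_\phi\Delta_{m,\phi}^2\mid\bar\sigma_m=*]$. It depends on the queries only through $Q_{\mc T}$.

Given $\bar\sigma$, the indicators of $\sigma_m=s$ at the starred indices are independent, with variance $\upsilon=p_sp_{s'}/(p_s+p_{s'})^2$. Their covariances with the indicator of $f_{\mc T}=\phi$ are $\upsilon\Delta_{m,\phi}$. Bessel's inequality gives
\[
\upsilon\sum_{m:\bar\sigma_m=*}\Delta_{m,\phi}^2\leq\Pr(f_{\mc T}=\phi\mid\bar\sigma).
\]
Sum over $\phi$ and take expectations. Since $\upsilon(p_s+p_{s'})\geq\epsilon/2$, we obtain $\sum_m\delta_m\leq2/\epsilon$.

Now let $\theta$ be uniform. By privacy it is independent of $Q_{\mc T}$, so $\mathbb E\delta_\theta\leq2M^{-1/3}$. Let $\delta$ be the sum of $\delta_\theta$ over all $\mc T,s,s'$. Let $H_Q=\sum_{r,n}H(a_n^r)$, computed for fixed queries and uniform stored data. By \eqref{eq:budget}, the mean of $H_Q+M^{1/6}\delta$ is at most $H_0+o(1)$. For each $M$, we can therefore fix a realization of $(\theta,Q)$ with
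\begin{equation}\label{eq:good}
H_Q\leq H_0+o(1),\qquad\delta=o(1).
\end{equation}

\subsubsection*{Step 3: Passing to the limit}
Let $\mu_M$ be the law of $(c,v)$ for uniform stored data, where $c$ is the codeword of file $\theta$ and $v_n=(v_n^1,\ldots,v_n^\lambda)$ is the value of $a_n$. Label $j$ has probability at most $1/j$, so $\mathbb E\log_qv_n^r\leq H(v_n^r)$. Hence the laws $\mu_M$ are tight.

Let $\nu_M^s$ be the law of $f$ given $\sigma_\theta=s$. For fixed $\mathbf c$, the words $c^{\sigma_m}$ with $m\neq\theta$ are independent. Each has relative entropy $O(\epsilon^2)$ from the uniform law, and $M\epsilon^2\to0$. By Pinsker's inequality, the law of $f(\mathbf c)$ under $\nu_M^s$ is within $o(1)$ in total variation of the law of $v$ given $c=c^s$ under $\mu_M$. The finitely many values $f(\mathbf c)$ determine $f$, so the $\nu_M^s$ are tight as well.

Along a subsequence, all these laws converge to probability laws $\mu$ and $\nu^s$. They have two properties.
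\begin{enumerate}
\item[(i)] Under $\nu^s$, the word $f(\mathbf c)$ has the law of $v$ given $c=c^s$ under $\mu$.
\item[(ii)] Let $f|_{s=s'}$ list the restrictions of all $f_n$ to $\{\mathbf y:y^s=y^{s'}\}$. For each $\mc T$, the pair $(f_{\mc T},f|_{s=s'})$ has the same law under $\nu^s$ and $\nu^{s'}$.
\end{enumerate}
To see (ii), note that $f|_{s=s'}$ is a function of $\bar\sigma$. The law of $\bar\sigma$ is the same given $\sigma_\theta=s$ as given $\sigma_\theta=s'$. So at finite $M$, the two probabilities of any value of the pair differ by at most $\sqrt\delta$.

\subsubsection*{Step 4: Proof of L0 and L1}
Let $(c,v)$ have law $\mu$, so that $c$ is uniform on $C$. Fix an $E$-set $\mc E$. Suppose that $s,s'\in C$ agree on $\kappa-1$ positions of $\mc E$, and let $\mc T$ consist of its other positions. By (i) and (ii), $v_{\mc E}$ has the same law given $c=s$ as given $c=s'$. Any two codewords are joined by such steps, changing one symbol at a time on a fixed $\kappa$-subset of $\mc E$. Hence $v_{\mc E}$ is independent of $c$.

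Any two points in the support of $\mu$ lie in the support of a common $\mu_M$. Therefore $w(c)$ is a function of any $E+r$ of the $v_n^r$, and $v_n$ is a function of $v_n^1$. By \eqref{eq:good} and Fatou's lemma, $\sum_{r,n}H(v_n^r)\leq H_0$. So Lemma \ref{lem:ramp} applies with $e=E$, and equality holds for every $r$.

Let $\sA_n$ and $J$ be the supports of $v_n$ and $v$. Put $\omega(v)=w(c)$ and $\pi_r(v_n)=v_n^r$. Lemma \ref{lem:ramp} shows that $J$ is an MDS code of dimension $E+1$ and that L0 and L1 hold. Write $q^L=p^t$ with $p$ prime. Since $q^{L/K}$ and all $q^{L/r}$ are integers, $\Lambda$ divides $t$. So $\bar q$ is an integer.

\subsubsection*{Step 5: Proof of L2 and L3}
We use the Hales--Jewett theorem \cite{hj} in its multidimensional form. For a given number of colors and all large $k$, every coloring of $C^k$ admits a map $\tau:[1:k]\to[1:2K]\sqcup C$, with image containing $[1:2K]$, such that all words
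\[
\mathbf c^\tau=(c^{\tau(1)},\ldots,c^{\tau(k)}),\qquad\mathbf c\in C^{2K},
\]
have one color. In Step 2, take such a $k$ for $q^{L(E+1)}=|J|$ colors.

Fix $t_0\in C$ and a map $g$ in the support of $\nu^{t_0}$. By (i), $g$ colors $C^k$ with elements of $J$. Choose $\tau$ so that $g(\mathbf c^\tau)$ is a constant $o\in J$. Rename symbols so that $t_0$ and $o$ are the zero words, and rename file values so that $w(t_0)=\omega(o)=0$.

For $s\in[1:2K]$, choose $t_s\in\tau^{-1}(s)$. For $s\in[0:2K]$, let $\mc F^s$ consist of those maps $\mathbf c\mapsto f(\mathbf c^\tau)$, with $f$ in the support of $\nu^{t_s}$, that send $0$ to $0$. Then (i) gives L2, and (ii) for $t_s,t_{s'}$ gives L3. The map supplied by (ii) again sends $0$ to $0$, because $\mathbf y=0$ satisfies $y^s=y^{s'}$.\hfill$\square$

\section{Proof of Lemma \ref{lem:additive}}\label{app:additive}
We begin with a version of the Eckmann--Hilton argument \cite{eh}.

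\begin{Lemma}\label{lem:eh}
Let $D$ be a pointed MDS code of dimension $k\geq2$ and length greater than $k$. Let $+:D\times D\to D$ be a local map with $c+0=0+c=c$. Then $D$ is additive under $+$. For any $(k-2)$-set $\mc Z$ and further positions $n,i,j$, the addition at $n$ is determined by the symbols at $n,i,j$ of the codewords vanishing on $\mc Z$. Every local map from $D$ to an additive MDS code of dimension $k$ is additive.
\end{Lemma}
\begin{proof}
Let $\varphi(y)$ and $\varphi'(y)$ be the codewords with symbol $y$ at $n$ that vanish on $\mc Z+j$ and $\mc Z+i$, respectively. Both $\varphi(y)+\varphi'(y')$ and $\varphi'(y')+\varphi(y)$ equal the unique codeword that vanishes on $\mc Z$ and has the symbols $\varphi(y)_i$ and $\varphi'(y')_j$. Reading position $n$ gives commutativity and the second assertion. Local maps preserve this description, which gives the third.

The words $\varphi(y_1)+(\varphi(y_2)+\varphi'(y'))$ and $(\varphi(y_1)+\varphi(y_2))+\varphi'(y')$ agree on $\mc Z+i+j$. So they are equal, and addition is associative. Finally, $y'\mapsto y+y'$ is injective, because a codeword is determined on $\mc Z+i+n$. The alphabet is finite, so inverses exist.
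\end{proof}

In Steps 1 and 2, fix $\mc U$ and regard all codes as codes on the positions outside $\mc U$. An \emph{exchange at $x$} is an application of L3 with $\mc T=\mc U+x$. It preserves vanishing on $\mc U$.

\subsubsection*{Step 1: The codes $I_{\mc U}$ and $C$}
Choose $\mc K=\{x_1,\ldots,x_\kappa\}$ and $a\notin\mc K$. Start with $f^0=0$. For $s=1,\ldots,K$, obtain $f^s\in\mc F^s$ from $f^{s-1}$ by an exchange at $x_s$. Then obtain $d\in\mc F^0$ from $f^K$ by an exchange at $a$. We view these maps as having two arguments in $C^K$.

Let $c\in C$ vanish on $x_{K+1},\ldots,x_\kappa$. Let $c^s$ be the codeword that agrees with $c$ on $x_1,\ldots,x_s$ and vanishes on the rest of $\mc K$. Put $\mathbf c=(c^1,\ldots,c^K)$. Since $c^{s-1}$ and $c^s$ agree on $\mc K-x_s$, the words $f^{s-1}(\mathbf c,0)$ and $f^s(\mathbf c,0)$ agree on all of $\mc K$.

So $f^K(\mathbf c,0)$ vanishes on $\mc U\cup\mc K$. Its image under $\omega$ is $w(c)$, which takes all $q^L$ values by L0. These words must have distinct symbols at $a$. Hence $d_a(\cdot,0)=f_a^K(\cdot,0)$ maps $\sY_a^K$ onto $\sA_a$, and it is bijective by counting. Thus $d(\cdot,0):C^K\to I_{\mc U}$ is an isomorphism.

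Starting from $d$, repeat the exchanges with the indices $K+1,\ldots,2K,0$, and call the result $e$. By L3, $e(\cdot,0)=d(\cdot,0)$ and $d(0,\cdot)=0$. The preceding argument then shows that $e(0,\cdot)$ is also an isomorphism. So
\[
v+v'=e\big(e(\cdot,0)^{-1}v,\ e(0,\cdot)^{-1}v'\big)
\]
is a local operation on $I_{\mc U}$ with identity $0$. Transfer it to $C^K$, restrict it to the first factor, and project onto that factor. This gives such an operation on $C$. By Lemma \ref{lem:eh}, both codes are additive.

\subsubsection*{Step 2: The codes $J_{\mc U}$ and $C_0$}
Every $f\in\mc F^s$ that vanishes on $\mc U$ has additive components. Indeed, an exchange at $n$ to the index $0$ gives a local map $C^{2K}\to I_{\mc U}$ with the same $n$-th component, and Lemma \ref{lem:eh} applies.

Obtain $f\in\mc F^{K+1}$ from $d$ by any exchange, and put $g(c)=f(0,(c,0,\ldots,0))$. By additivity and L3,
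\[
f(\mathbf c,(c,0,\ldots,0))=d(\mathbf c,0)+g(c).
\]
So the coset $I_{\mc U}+g(c)$ lies in the fiber of $\omega$ on $J_{\mc U}$ over $w(c)$. The two sets have equal size by L0, and hence coincide. Thus $J_{\mc U}=I_{\mc U}+g(C)$ is additive, its fibers are cosets, and $C_0=g^{-1}(I_{\mc U})$ is a subgroup.

\subsubsection*{Step 3: Independence of $\mc U$}
Let $\mc U,\mc U'$ avoid $n$ and differ in one element. For $C$, apply Lemma \ref{lem:eh} with $\mc Z,i,j$ outside $\mc U\cup\mc U'$, which is possible because $N-T\geq\kappa+1$. For $J_{\mc U}$ and $J_{\mc U'}$, apply it to the words of $J$ vanishing on a common $(E-1)$-set containing $\mc U\cup\mc U'$. This is possible because $E-1\geq T$ and $N\geq E+2$. So both choices give the same additions on $\sY_n$ and $\sA_n$.

Any two $(T-1)$-sets avoiding $n$ are joined by such steps, so the additions are well defined. Every set of $\kappa+1$ positions avoids some $\mc U$, and membership in $C$ can be checked on such sets. So $C$ is additive on all $N$ positions. This proves (a).

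\subsubsection*{Step 4: The maps $h^{\mc T}$}
Apply L3 to the zero map with the set $\mc T$ and $s'=1$. Set all arguments but the first to zero, and call the result $h^{\mc T}$. It is additive by Step 2, which proves (b).

For (c), extend $\mc K'$ to a $\kappa$-set $\mc K$ outside $\mc U+a$. A codeword $c$ vanishing on $\mc K\setminus\mc K'$ can be written as $\sum_{x\in\mc K'}c^x$, where $c^x$ vanishes on $\mc K-x$. The word $\sum_xh^{\mc U+x}(c^x)$ vanishes on $\mc U\cup\mc K$. By (a), it is congruent modulo $I_{\mc U}$ to $h^{\mc U+x_0}(c)$ for any $x_0\in\mc K'$. Its image under $\omega$ is thus $w(c)$, which takes all values. So its symbol at $a$ takes all values, and the images of the $h_a^{\mc U+x}$ generate $\sA_a$. Since $|\sA_a|=|\sY_a|^K$, (c) follows.\hfill$\square$

\section{Proof of Lemma \ref{lem:commute}}\label{app:commute}
To prove independence of the base, it suffices to compare bases that differ in one element.

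\subsubsection*{Case $T\geq2$, $\kappa\geq3$}
Consider bases $\mc D+x$ and $\mc D+x'$. Choose a $(T-2)$-set $\mc V$ avoiding $\mc D,x,x',a,b,i,j$, which is possible because $\lambda\geq2$. Put $h=h_a^{\mc V+x+x'}$. Applying \eqref{eq:inter} with $\mc U=\mc V+x'$ and with $\mc U=\mc V+x$ gives
\[
h\,\xi_{\mc D+x}(b;i,j)=\eta_{(\mc D\cup\mc V)+x+x'}(b;i,j)\,h=h\,\xi_{\mc D+x'}(b;i,j).
\]
Since $h$ is injective, the two cross ratios agree. As $\kappa\geq3$ and $N\geq\kappa+3$, there are bases for which \eqref{eq:left} and \eqref{eq:right} are defined. These identities give \eqref{eq:commute}.

\subsubsection*{Case $T\geq2$, $\kappa=2$}
Here $\lambda\geq3$ and the base of $\xi$ is empty. The first equality in \eqref{eq:commute} is \eqref{eq:left}. For the second, we first show that $\eta$ is independent of its base.

Consider bases $\mc V+x$ and $\mc V+x'$. Write $\eta_p$ for $\eta_{\mc V+p}$, and $V^{pp'}$ for the image of $h_a^{\mc V+p+p'}$. By \eqref{eq:inter}, $V^{pp'}$ is invariant under all cross ratios $\eta_p$ and $\eta_{p'}$. Also,
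\[
\Delta=\eta_x(b;i,j)-\eta_{x'}(b;i,j)
\]
vanishes on $V^{xx'}$. If $K=1$, then $V^{xx'}=\sA_a$, and so $\Delta=0$.

Suppose that $K=2$. For $p\in\{i,j\}$, \eqref{eq:right} gives
\[
\eta_{x'}(p;x,b)=\eta_b(p;x,x')\,\eta_x(p;x',b),
\]
so this operator preserves $V^{xb}$. By \eqref{eq:perm} and \eqref{eq:left}, so does $\eta_{x'}(b;i,j)=\eta_{x'}(b;x,j)\,\eta_{x'}(b;i,x)$. Interchanging $b$ and $i$ and using \eqref{eq:perm}, we see that it also preserves $V^{xi}$. Hence $\Delta$ preserves both subgroups.

By Lemma \ref{lem:additive}(c), any two of $V^{xb},V^{xi},V^{xx'}$ are complementary. Write $z\in V^{xb}$ as $z'+z''$ with $z'\in V^{xi}$ and $z''\in V^{xx'}$. Then $\Delta z=\Delta z'\in V^{xb}\cap V^{xi}=0$. So $\Delta$ vanishes on $V^{xb}\oplus V^{xx'}=\sA_a$.

Thus $\eta$ is independent of the base. Since $E\geq3$, \eqref{eq:right} gives $\eta(b;i,j)\eta(b;j,l)=\eta(b;i,l)$. As $\lambda\geq3$, some $\mc U$ avoids $a,b,i,j,l$. By \eqref{eq:inter} and injectivity, the same identity holds for $\xi$.

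\subsubsection*{Case $T=1$, $X\geq2$}
Write $h^x=h^{\{x\}}$. Let $\mc K$ be a $K$-set avoiding $a$. Choose $x_0\in\mc K$ and put $\mc K'=\mc K-x_0+a$. The local map
\[
\Phi:C^{\mc K'}\to I,\qquad(c^x)_{x\in\mc K'}\mapsto\sum_{x\in\mc K'}(h^{x_0}-h^x)(c^x),
\]
is bijective at $x_0$ by Lemma \ref{lem:additive}(c). So it is an isomorphism. Since $h^{x_0}$ maps $C_0$ into $I$, the factor of $\Phi^{-1}h^{x_0}$ indexed by $a$ is a local map $e:C_0\to C$.

Clearly $e_{x_0}=0$. For $n\in\mc K'$ we have $h_n^n=0$, so $\Phi_n^{-1}h_n^{x_0}$ is the inclusion of the factor indexed by $n$. Therefore $e$ vanishes on $\mc K$, and $e_a$ is the identity. Both $C_0$ and the subcode of $C$ vanishing on $\mc K$ have dimension $X$. Denoting cross ratios of $C_0$ by $\zeta$, we get
\[
\xi_{\mc B\cup\mc K}(b;i,j)=\zeta_{\mc B}(b;i,j)
\]
for all disjoint $\mc B,\mc K$ of sizes $X-2,K$ that avoid $a,b,i,j$.

Two bases of $C$ that differ in one element share an $(X-2)$-set, so $\xi$ is independent of the base. Every base of $C_0$ extends to one of $C$, so $\zeta=\xi$. Now \eqref{eq:left} for $C_0$ and \eqref{eq:right} for $C$ give \eqref{eq:commute}. The required bases exist because $N\geq X+3$, $\kappa\geq3$ and $N\geq\kappa+2$.\hfill$\square$

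\end{document}
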